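\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\vskip1mm\noindent{\it Proof.}\ }{\hfill$\square$\par\vskip2mm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\tg}{\theta_\Gamma}
\newcommand{\KG}{K_\Gamma}

\begin{document}

\title{\bf A short proof for the bottle in a freezer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of Krej\v{c}\'{\i}, Rocca, and Sprekels
on the existence, uniqueness, and global boundedness of solutions to their
three-dimensional model of a liquid freezing in an elastic bottle.
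The thermal part of the extended energy density is a subsolution of a linear
heat equation. This one inequality yields the energy estimate and then, in a
single step, both the upper and the positive lower bound for the temperature.
No truncation of the system and no Moser iteration are needed.

\section{Introduction}\label{intr}

We consider the system proposed by Krej\v{c}\'{\i}, Rocca, and Sprekels in
\cite{krs} for a liquid which expands as it freezes in an elastic container.
Their main result, \cite[Theorem~4.1]{krs}, states that the system has a unique
global solution and that the temperature stays between two positive constants
for all times. Our aim is to prove this theorem in full by a simpler argument.

In \cite{krs}, the temperature is first cut off in the nonlinear terms.
The truncated system is solved by a contraction in a weighted $L^2$ norm, which
requires stability estimates at each space point for the mechanical and phase
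variables. Sub- and supersolutions then give time dependent bounds for the
temperature. Finally, a Moser iteration is developed for parabolic equations
with a memory term and a nonlinear boundary condition. It is applied once to the
temperature, to remove the cutoff, and once to its logarithm, to obtain
the uniform lower bound.

The model has since been extended in several directions. Gravity is included
in \cite{grav}, with the same truncation and contraction scheme, and an
elastoplastic container in \cite{plast}. Phase dependent coefficients are treated
in \cite{kr} by truncation, time discretization, and Moser iteration; the lower
bound obtained there depends on the time interval. Moser iteration for the
logarithm of the temperature is also the tool in the recent papers
\cite{fricke,mg} on thermoviscoelasticity and thermoelasticity.
We know of no earlier simplification of the proof in \cite{krs}.

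Here, all pointwise bounds are derived from one function of the
temperature $\theta$,
$$
\eta=\theta-\tg-\tg\log(\theta/\tg)\ \ge\ 0\,,
$$
where $\tg$ is the external temperature. An upper bound for $\eta$ controls
both $\theta$ and $1/\theta$. We show that $\eta$ is a subsolution of the heat
equation with a linear Robin condition and a source $G$. The integral of $G$
over the bottle is a time derivative, and this bounds $\eta$ in $L^1$.
The $L^2$ norm of $G$ is at most a multiple of $M=1+\sup\eta$. Duhamel's formula
on a time interval of length $\delta$ then gives
$M\le C\delta^{-3/2}+C\delta^{1/4}M$, and it remains to fix a small $\delta$.
Since we compare everything with the supremum over the whole past, no memory
term has to be tracked. Local solutions come from a Picard iteration in $L^1$,
a norm in which both the phase equation and the heat equation are stable.

Several ingredients are borrowed. From \cite{krs} we take the two expressions
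for the heat source, the integrated balance of the extended energy, and the
observation that the heat source is linear in the rates, with coefficients bounded
in $L^2$. Lemma~\ref{lphase} is the classical Lipschitz property of the stop
operator in hysteresis theory, see \cite{bs}, and a version of it is used in
\cite{krs}, too. The smoothing estimate in Lemma~\ref{lheat} is obtained by
Nash's argument \cite{nash}. Passing from integral to uniform bounds by smoothing
and absorption is a familiar method for reaction-diffusion systems \cite{rothe},
and so is the use of pointwise inequalities for entropy densities, see
e.g.~\cite{souplet}. Whatever we need of all this is proved below. Besides basic
facts on Sobolev spaces and self-adjoint operators, we quote only the standard
existence theorem for gradient flows.

The equations are recalled in Section~\ref{mode}. The theorem is stated and
proved in Section~\ref{exiu}.

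\section{The model}\label{mode}

The bottle is a bounded Lipschitz domain $\Omega\subset\real^3$, and we write
$\Omega_T=\Omega\times(0,T)$ for $0<T\le\infty$. The unknowns are the absolute
temperature $\theta>0$, the relative volume increment $U$, and the liquid
fraction $\chi\in[0,1]$. With the abbreviations
$$
\sigma=\lambda(U-\alpha(1-\chi))\,,\qquad U_\Omega(t)=\io U(x,t)\dd x\,,
$$
the energy balance, the mechanical equilibrium, and the phase relaxation law
of \cite{krs} are
\begin{align}
c\theta_t-\kappa\Delta\theta&=\nu U_t^2-\beta\theta U_t-(\alpha\sigma+L)\chi_t\,,\label{s1}\\
\nu U_t+\sigma&=\beta(\theta-\theta_c)-p_0-\KG U_\Omega\,,\label{s2}\\
-\gamma\chi_t&\in\alpha\sigma+L(1-\theta/\theta_c)+\partial I(\chi)\,.\label{s3}
\end{align}
Here $\partial I$ is the subdifferential of the indicator function of $[0,1]$,
and $c$, $\kappa$, $\nu$, $\lambda$, $\alpha$, $\beta$, $\gamma$, $L$, $\theta_c$
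are positive material constants. The constant $\KG\ge0$ measures the stiffness of
the bottle, and $p_0\in\real$ is the excess external pressure. The boundary and
initial conditions are
\begin{gather}
\kappa\nabla\theta\cdot\mathbf{n}+h(x)(\theta-\tg)=0\quad\mbox{on }\partial\Omega\,,\label{bc}\\
\theta(\cdot,0)=\theta^0\,,\quad U(\cdot,0)=U^0\,,\quad\chi(\cdot,0)=\chi^0\,,\label{ini}
\end{gather}
with outward normal $\mathbf{n}$, a constant $\tg>0$, and a nonnegative function
$h\in L^1(\partial\Omega)$. This covers the setting of \cite{krs}, where
$\partial\Omega$ is of class $C^{1,1}$ and $\KG$, $h$ are positive; the
integrability of $h$ is required there in Proposition~4.6.

\section{Existence and uniqueness of solutions}\label{exiu}

As in \cite{krs}, we state the result for $L=2$ and
$c=\kappa=\nu=\lambda=\alpha=\beta=\gamma=\theta_c=1$; other values are discussed
in Remark~\ref{rconst}. Setting
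\begin{align}
a(v,w)&=\io\nabla v\cdot\nabla w\dd x+\ipo h\,v\,w\dd s(x)\,,\nonumber\\
F&=U_t^2-\theta U_t-(U+\chi+1)\chi_t\,,\label{defF}
\end{align}
we write \eqref{s1}--\eqref{bc} as
\begin{align}
\io\theta_t\,w\dd x+a(\theta-\tg,w)&=\io F\,w\dd x
\qquad\forall w\in W^{1,2}(\Omega)\,,\label{n1}\\
U_t+U+\chi+\KG U_\Omega&=\theta-p_0\,,\label{n2}\\
\chi_t+U+\chi+\partial I(\chi)&\ni2\theta-1\,.\label{n3}
\end{align}
The first relation is required for a.e.\ $t>0$, the other two a.e.\ in
$\Omega_\infty$.

\begin{theorem}\label{main}
Let $p_0\in\real$ and $0<\theta_*\le\tg\le\theta^*$. Assume that
$\theta^0\in W^{1,2}(\Omega)$ and $U^0,\chi^0\in L^\infty(\Omega)$, with
$\theta_*\le\theta^0\le\theta^*$ and $0\le\chi^0\le1$ a.e.
Then problem \eqref{n1}--\eqref{n3}, \eqref{ini} has exactly one solution
$(\theta,U,\chi)$ with $\theta>0$ and $\chi\in[0,1]$ a.e.\ and
\begin{gather*}
U,\ U_t,\ \chi_t,\ \theta,\ 1/\theta\in L^\infty(\Omega_\infty)\,,\qquad
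\theta_t,\ \Delta\theta\in L^2(\Omega_\infty)\,,\\
\nabla\theta\in L^\infty(0,T;L^2(\Omega))\cap L^2(\Omega_\infty)\quad\mbox{for all }T>0\,.
\end{gather*}
Moreover, $\nabla\theta\in L^\infty(0,\infty;L^2(\Omega))$.
\end{theorem}

We treat the phase inclusion and the linear heat equation in
Subsection~\ref{grad}, construct local solutions in Subsection~\ref{loca},
and derive the global bounds in Subsection~\ref{glob}. The norm of $L^p(\Omega)$
is denoted by $|\cdot|_p$ and that of $L^1(\Omega_T)$ by $\|\cdot\|$.
The subscript $d$ marks a difference, as in $\chi_d=\chi_1-\chi_2$.

\subsection{Two gradient flows}\label{grad}

We use the following result, see \cite[Th\'eor\`emes 3.4 and 3.6]{B}.
Let $\psi:L^2(\Omega)\to[0,\infty]$ be convex and lower semicontinuous, and let
$\psi(v^0)<\infty$, $T<\infty$, $g\in L^2(\Omega_T)$. Then the problem
$v_t+\partial\psi(v)\ni g$, $v(0)=v^0$ has a unique solution
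$v\in W^{1,2}(0,T;L^2(\Omega))$, and
\begin{equation}\label{brez}
\int_0^t|v_t|_2^2\dd\tau+2\psi(v(t))\le2\psi(v^0)+\int_0^t|g|_2^2\dd\tau
\qquad\mbox{for }t\in[0,T]\,.
\end{equation}

The choice $\psi(\chi)=\io I(\chi)\dd x$ gives, for each $b\in L^2(\Omega_T)$,
a unique solution of
\begin{equation}\label{stop}
\chi_t+\partial I(\chi)\ni b\quad\mbox{a.e.\ in }\Omega_T\,,\qquad\chi(0)=\chi^0\,.
\end{equation}

\begin{lemma}\label{lphase}
The solution of \eqref{stop} satisfies $\chi_t^2=b\chi_t$ and $|\chi_t|\le|b|$ a.e.
For two inputs $b_1,b_2$ and the same $\chi^0$, we have
$\|(\chi_d)_t\|\le2\|b_d\|$.
\end{lemma}

\begin{pf}
The derivative of an absolutely continuous function vanishes a.e.\ on each level
set. Thus, a.e., we have $\chi_t=0$ where $\chi\in\{0,1\}$ and $\chi_t=b$
elsewhere. This proves the first assertion. Next, put
$\xi_i=b_i-(\chi_i)_t\in\partial I(\chi_i)$. Then
$$
|\chi_d|_t+|\xi_d|\le|b_d|\quad\mbox{a.e.}
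$$
Indeed, where $\chi_d\ne0$, we multiply $(\chi_d)_t+\xi_d=b_d$ by the sign of
$\chi_d$ and use the monotonicity of $\partial I$. Where $\chi_d=0$, the
derivatives vanish and $\xi_d=b_d$ a.e. Integration gives $\|\xi_d\|\le\|b_d\|$,
and the second assertion follows.
\end{pf}

For the heat equation, let $V=\{w\in W^{1,2}(\Omega):a(w,w)<\infty\}$.
This is a Hilbert space with norm $(|w|_2^2+a(w,w))^{1/2}$. It contains all bounded
functions in $W^{1,2}(\Omega)$, and these are dense in $V$ by truncation.
Let $A$ be the nonnegative self-adjoint operator in $L^2(\Omega)$ associated with
the form $a$ on $V$, and set
$$
S(t)=\expe^{-tA}\,,\qquad X_T=W^{1,2}(0,T;L^2(\Omega))\cap L^\infty(0,T;V)\,.
$$
We now take $\psi(v)=\frac12a(v,v)$ on $V$ and $\psi=\infty$ elsewhere, so that
$\partial\psi=A$. For $v(0)\in V$ and $g\in L^2(\Omega_T)$, the solution of
$v_t+Av=g$ belongs to $X_T$ by \eqref{brez}, and it is given by Duhamel's formula
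\begin{equation}\label{duha}
v(t)=S(t-t_0)v(t_0)+\int_{t_0}^tS(t-\tau)g(\tau)\dd\tau\,,\qquad0\le t_0\le t\le T\,.
\end{equation}
For $v\in X_T$, we write $v_t+Av\le g$ if
$\io v_tw\dd x+a(v,w)\le\io gw\dd x$ for a.e.\ $t$ and all bounded nonnegative
$w\in W^{1,2}(\Omega)$, and hence for all nonnegative $w\in V$.

\begin{lemma}\label{lheat}
\begin{itemize}
\item[{\rm(i)}] If $v\in X_T$ and $v_t+Av\le g$ with $g\in L^2(\Omega_T)$,
then \eqref{duha} holds with ``$\le$''.
\item[{\rm(ii)}] Let $u\in L^2(\Omega)$. If $k_1\le u\le k_2$ with constants
$k_1\le0\le k_2$, then $k_1\le S(t)u\le k_2$. Moreover, $|S(t)u|_p\le|u|_p$ for
$p=1,\infty$.
\item[{\rm(iii)}] There is a constant $C$ depending only on $\Omega$ such that
for $u\in L^2(\Omega)$ and $0<t\le1$,
$$
|S(t)u|_\infty\le Ct^{-3/4}|u|_2\,,\qquad|S(t)u|_\infty\le Ct^{-3/2}|u|_1\,.
$$
\end{itemize}
\end{lemma}

\begin{pf}
Suppose that $v_t+Av\le0$ and $v(t_0)\le k$ with a constant $k\ge0$.
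As $a(v,(v-k)^+)\ge0$, testing by $(v-k)^+$ shows that $v(t)\le k$ for $t\ge t_0$.
Applied with $k=0$ to the difference of the two sides of \eqref{duha}, this
gives (i). Applied to $\pm S(t)u$, it gives the first statement of (ii) for
$u\in V$, and then for all $u$ by density. The case $p=\infty$ follows, and
the case $p=1$ is its dual, since $S(t)$ is symmetric.

To prove (iii), let $|u|_1=1$, and put $z(t)=\expe^{-t}S(t)u$ and $y=|z|_2^2>0$.
By H\"older's inequality and (ii), we have
$|z|_2\le|z|_1^{2/5}|z|_6^{3/5}\le|z|_6^{3/5}$. The embedding
$W^{1,2}(\Omega)\subset L^6(\Omega)$ thus yields a constant $m>0$ such that
$$
\dot y=-2\big(a(z,z)+|z|_2^2\big)\le-m|z|_6^2\le-my^{5/3}\,.
$$
Hence $y(t)^{-2/3}\ge2mt/3$, so that $|S(t)u|_2\le Ct^{-3/4}|u|_1$ for $t\le1$.
The first inequality in (iii) is the dual of this estimate. The second follows
by combining the two in $S(t)=S(t/2)S(t/2)$.
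\end{pf}

\subsection{Existence of local solutions}\label{loca}

By a {\em solution on\/} $[0,T]$, $T<\infty$, we mean a triple with
$\theta\in X_T$, $\theta>0$, and
$\theta,1/\theta,U,U_t,\chi_t\in L^\infty(\Omega_T)$, which satisfies \eqref{ini},
\eqref{n2}, \eqref{n3}, and $\theta_t+A(\theta-\tg)=F$. The last equation is
\eqref{n1} for $w\in V$. Every solution in the class of Theorem~\ref{main} is a
solution on each $[0,T]$.

\begin{lemma}\label{lloc}
For each $R\ge1$ there is $T_R>0$ such that a solution on $[0,T_R]$ exists
whenever $\theta^0\in W^{1,2}(\Omega)$ and
\begin{equation}\label{data}
1/R\le\tg\le R\,,\quad1/R\le\theta^0\le R\,,\quad|U^0|\le R\,,\quad
0\le\chi^0\le1\quad\mbox{a.e.}
\end{equation}
On any interval $[0,T]$ there is at most one solution with given initial data.
\end{lemma}

\begin{pf}
Let $B$ be the closed subset of $L^1(\Omega_T)^3$ consisting of all
$\hat z=(\hat\theta,\hat U,\hat\chi)$ with $1/(2R)\le\hat\theta\le2R$,
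$|\hat U|\le2R$, and $0\le\hat\chi\le1$ a.e. Given $\hat z\in B$, we define
$z=(\theta,U,\chi)$ by solving, in this order and with initial
conditions \eqref{ini},
\begin{align*}
U_t&=\hat\theta-\hat U-\hat\chi-\KG\hat U_\Omega-p_0\,,\\
\chi_t+\partial I(\chi)&\ni2\hat\theta-\hat U-\hat\chi-1\,,\\
\theta_t+A(\theta-\tg)&=\hat F:=U_t^2-\hat\theta U_t-(\hat U+\hat\chi+1)\chi_t\,.
\end{align*}
Let $C_R$ denote constants independent of $T$, of $\hat z$, and of the initial data
in \eqref{data}. By Lemma~\ref{lphase}, we have $|U_t|+|\chi_t|+|\hat F|\le C_R$.
Formula \eqref{duha} for $\theta-\tg$ and Lemma~\ref{lheat}\,(ii) give
$1/R-C_RT\le\theta\le R+C_RT$, and clearly $|U|\le R+C_RT$. Thus $z\in B$
if $T$ is small.

For $\hat z_1,\hat z_2\in B$, Lemma~\ref{lphase} yields
$\|(U_d)_t\|+\|(\chi_d)_t\|\le C_R\|\hat z_d\|$. All factors in $\hat F$ are
bounded, hence also $\|\hat F_d\|\le C_R\|\hat z_d\|$. Since $S(t)$ does not
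increase the $L^1$ norm, we obtain
$$
|z_d(t)|_1\le\|\hat F_d\|+\|(U_d)_t\|+\|(\chi_d)_t\|\le C_R\|\hat z_d\|
\qquad\mbox{for }t\in[0,T]\,,
$$
and so $\|z_d\|\le C_RT\|\hat z_d\|$. There is therefore $T_R>0$ such that
$\hat z\mapsto z$ is a contraction of $B$ for all $T\le T_R$. Its fixed point is
the only solution on $[0,T]$ that lies in $B$.

Given two solutions on an arbitrary interval $[0,T]$ with the same data, choose
$R$ so large that their values at every time satisfy \eqref{data}. They then
coincide on successive intervals of length at most $T_R$, hence on $[0,T]$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}\label{glob}

From now on, $C,C_1,C_2$ denote positive constants which may depend on the data,
but not on $T$.

\begin{proposition}\label{pglob}
Under the hypotheses of Theorem~\ref{main}, every solution on $[0,T]$ satisfies
\begin{gather}
\theta+1/\theta+|U|+|U_t|+|\chi_t|\le C\quad\mbox{a.e.\ in }\Omega_T\,,\label{bd1}\\
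\int_0^T\!\!\io\big(|\nabla\theta|^2+U_t^2+\chi_t^2\big)\dd x\dd t\le C\,.\label{bd2}
\end{gather}
\end{proposition}

\begin{pf}
{\em Step 1: a subsolution.}
The function $\Phi(r)=r-\tg-\tg\log(r/\tg)$ is convex and nonnegative on
$(0,\infty)$, vanishes at $\tg$, and tends to $\infty$ as $r\to0$ and as
$r\to\infty$. Convexity and the inequality $\log\rho\le\rho/2$ give,
respectively,
\begin{equation}\label{phi}
\Phi(r)\le\Phi'(r)(r-\tg)\,,\qquad r\le2\Phi(r)+2\tg\,.
\end{equation}
Put $\eta=\Phi(\theta)$. Since $\theta$ and $1/\theta$ are bounded in $\Omega_T$,
we have $\eta\in X_T\cap L^\infty(\Omega_T)$.

By \eqref{n2} and by Lemma~\ref{lphase} applied to \eqref{n3}, the heat source
\eqref{defF} has the two forms
$$
F=-(U+\chi+\KG U_\Omega+p_0)U_t-(U+\chi+1)\chi_t
=U_t^2+\chi_t^2-\theta(U_t+2\chi_t)\,.
$$
We test \eqref{n1} by $\Phi'(\theta)w$ with a bounded nonnegative
$w\in W^{1,2}(\Omega)$. In $\Phi'(\theta)F=F-\tg F/\theta$, we insert the first
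form of $F$ in the first term and the second form in the second term.
The boundary integral is at least $\ipo h\eta w\dd s(x)$ by \eqref{phi}, and
$\nabla\theta\cdot\nabla(\Phi'(\theta)w)
=\nabla\eta\cdot\nabla w+\tg\theta^{-2}|\nabla\theta|^2w$. The result is
\begin{equation}\label{key}
\io\eta_t\,w\dd x+a(\eta,w)+\io D\,w\dd x\ \le\ \io G\,w\dd x\,,
\end{equation}
where
\begin{align*}
D&=\tg\left(\frac{|\nabla\theta|^2}{\theta^2}+\frac{U_t^2+\chi_t^2}{\theta}\right)\ge0\,,\\
G&=-(U+\chi+\KG U_\Omega+p_0-\tg)U_t-(U+\chi+1-2\tg)\chi_t\,.
\end{align*}

{\em Step 2: integral bounds.}
We have $\io G\dd x=-\dot\Psi$ with
$$
\Psi=\io\Big(\frac12(U+\chi)^2+(p_0-\tg)U+(1-2\tg)\chi\Big)\dd x
+\frac{\KG}{2}U_\Omega^2\ \ge\ \frac14|U|_2^2-C\,.
$$
Take $w=1$ in \eqref{key}, note that $a(\eta,1)\ge0$, and integrate in time.
This gives
\begin{equation}\label{ener}
|\eta(t)|_1+|U(t)|_2^2+\int_0^t\!\!\io D\dd x\dd\tau\le C
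\qquad\mbox{for }t\in[0,T]\,.
\end{equation}
In particular, $|U_\Omega|\le C$.

{\em Step 3: pointwise bounds.}
Let $M=1+\|\eta\|_{L^\infty(\Omega_T)}<\infty$. By \eqref{phi}, we have
$\theta\le CM$, so that $|U_t+U|\le CM$ by \eqref{n2}. Integrating
$(\expe^tU)_t$, we find that $|U|\le|U^0|_\infty+CM$. Now \eqref{n2}, \eqref{n3},
and Lemma~\ref{lphase} imply
\begin{equation}\label{rates}
|U|+|U_t|+|\chi_t|\le CM\quad\mbox{a.e.\ in }\Omega_T\,.
\end{equation}
In $G$, we use \eqref{rates} only for the factors $U_t$ and $\chi_t$. Thus
$|G|\le CM(1+|U|)$, and \eqref{ener} yields
$$
|G(t)|_2\le CM\qquad\mbox{for a.e.\ }t\in(0,T)\,.
$$
Let $0<\delta\le1$, $t\in[0,T]$, and $t_0=\max\{0,t-\delta\}$.
By \eqref{key}, we have $\eta_t+A\eta\le G$, and Lemma~\ref{lheat}\,(i) gives
$$
0\le\eta(t)\le S(t-t_0)\eta(t_0)+\int_{t_0}^tS(t-\tau)G(\tau)\dd\tau\,.
$$
We estimate the right hand side by Lemma~\ref{lheat}\,(ii),\,(iii). The first term
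is at most $|\Phi(\theta^0)|_\infty$ if $t\le\delta$, and at most
$C\delta^{-3/2}|\eta(t_0)|_1$ otherwise. The second is at most
$CM\int_0^\delta\tau^{-3/4}\dd\tau$. In view of \eqref{ener}, we conclude that
$$
M\le C_1\delta^{-3/2}+C_2\delta^{1/4}M
$$
with $C_1,C_2$ independent of $\delta$ and $T$. Fixing $\delta$ such that
$C_2\delta^{1/4}\le1/2$, we obtain $M\le C$. The sublevel sets of $\Phi$ are
compact in $(0,\infty)$, hence $\theta+1/\theta\le C$. Now \eqref{bd1} follows from
\eqref{rates}, and \eqref{bd2} from \eqref{ener}.
\end{pf}

We can now conclude. By \eqref{bd1} and continuity in time with values in
$L^2(\Omega)$, there is an $R$ independent of $T$ such that the initial data, as
well as the final values of any solution on $[0,T]$, satisfy the hypotheses of
Lemma~\ref{lloc}. The solution can therefore be continued indefinitely in steps of
length $T_R$. It is unique by the same lemma, and \eqref{bd1}, \eqref{bd2} hold with
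$T=\infty$. In particular, $|F|\le C(|U_t|+|\chi_t|)$, so that
$F\in L^2(\Omega_\infty)$. Inequality \eqref{brez} for $v=\theta-\tg$ gives
$\theta_t\in L^2(\Omega_\infty)$ and $\nabla\theta\in L^\infty(0,\infty;L^2(\Omega))$.
Test functions with compact support show that
$\Delta\theta=\theta_t-F\in L^2(\Omega_\infty)$.

It remains to pass in \eqref{n1} from $w\in V$ to an arbitrary
$w\in W^{1,2}(\Omega)$; for bounded $h$ the two spaces coincide. Let $w_n$ be the
truncation of $w$ at $\pm n$, and test by $|w_n|\tanh(n(\theta-\tg))$. Dropping the
nonnegative term which contains $|\nabla\theta|^2$ and using Fatou's lemma, we get
for a.e.\ $t$ that
$$
\ipo h\,|\theta-\tg|\,|w|\dd s(x)\le|F-\theta_t|_2|w|_2+|\nabla\theta|_2|\nabla w|_2<\infty\,.
$$
By dominated convergence, we may thus let $n\to\infty$ in \eqref{n1} written for
$w_n$. Theorem~\ref{main} is proved.\hfill$\square$

\begin{remark}\label{rconst}
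\rm The same proof applies to \eqref{s1}--\eqref{ini} with arbitrary positive
material constants. One puts the factor $\kappa$ in front of the gradient term of
$a$ and uses the semigroup $\expe^{-tA/c}$. Inequality \eqref{key} then holds with
$c\eta_t$ in place of $\eta_t$, and with
\begin{align*}
D&=\tg\big(\kappa|\nabla\theta|^2/\theta^2+(\nu U_t^2+\gamma\chi_t^2)/\theta\big)\,,\\
G&=-\big(\sigma+\KG U_\Omega+p_0+\beta(\theta_c-\tg)\big)U_t
-\big(\alpha\sigma+L(1-\tg/\theta_c)\big)\chi_t\,.
\end{align*}
In Step 2, one takes
$$
\Psi=\io\Big(\frac{\sigma^2}{2\lambda}+\big(p_0+\beta(\theta_c-\tg)\big)U
+L\Big(1-\frac{\tg}{\theta_c}\Big)\chi\Big)\dd x+\frac{\KG}{2}U_\Omega^2\,.
$$
\end{remark}

\end{document}
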